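\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title[Strong approximation by a spanning tree]{A spanning tree proof of strong approximation in random towers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08, 05C48; Secondary 60J80, 05C80}

\newtheorem*{theorem}{Theorem \thesubsection}
\newtheorem*{lemma}{Lemma \thesubsection}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\lab}{\overline{\beta}}

\begin{document}

\begin{abstract}
Let $\Gamma$ be generated by finitely many independent Haar-random automorphisms of the binary rooted tree. Glasner proved that, almost surely, every finitely generated non-cyclic subgroup $\Delta<\Gamma$ has three properties:
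\begin{itemize}
\item its Schreier graphs on the levels of the tree have boundedly many connected components,
\item these components form an expander family,
\item its closure has positive Hausdorff dimension.
\end{itemize}
We give a short, self-contained proof. The main step, which extracts independent Haar-random elements from $\Delta$, is reduced to the choice of one spanning tree. The theorems of Ab\'ert--Vir\'ag and Bilu--Linial on which the original proof rests are not assumed. The first two properties are obtained in the iterated wreath product of any finite transitive group, and the third whenever that group is abelian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong approximation for random groups.}
A Zariski dense subgroup of $\SL_2(\Z)$ may have infinite index, yet the congruence quotients barely distinguish it from the whole group. Its images there have bounded index \cite{We,No}, and if it is finitely generated then its Cayley graphs modulo large primes are expanders \cite{BG}. Glasner \cite{Gl} found that randomly generated groups of tree automorphisms behave in the same way. The levels of the tree play the part of the congruence quotients, and the non-cyclic subgroups play the part of the Zariski dense ones. Our purpose is to give a simpler proof of his theorem.

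\begin{definition}
For a set $A$ of vertices in a finite graph $X$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. The \emph{Cheeger constant} $h(X)$ is the infimum of $|\partial A|/\min\{|A|,|X\setminus A|\}$ over nonempty proper subsets $A$. Graphs of bounded degree form an \emph{expander family} if their Cheeger constants have a positive lower bound.
\end{definition}

\subsection{The random towers.}
Fix $d\ge2$ and a transitive group $H<\Sym(d)$. The infinite iterated wreath product $W=W(H)$ is a compact group acting on the rooted $d$-ary tree $T$. For $H=\Sym(d)$ it is the full automorphism group. Let $a_1,\dots,a_m$ be independent Haar-random elements of $W$, and put $\Gamma=\langle a_1,\dots,a_m\rangle$.

We write $X_n$ for the Schreier graph of $a_1,\dots,a_m$ on the $n$th level $L(n)$. Given a subgroup $\Delta<\Gamma$ with a finite generating set, we write $Y_n(\Delta)$ for the Schreier graph of that set on $L(n)$. Both sequences are towers of covering graphs.

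\subsection{Bounded orbits and expansion.}\label{thm:exp}
\begin{theorem}
Almost surely, the following hold for all finitely generated non-cyclic subgroups $\Delta<\Gamma$ and all finite generating sets of $\Delta$.
\begin{enumerate}
\item The graphs $Y_n(\Delta)$ have boundedly many connected components.
\item The components of these graphs form an expander family.
\end{enumerate}
\end{theorem}
This is \cite[Theorem 1.3]{Gl}, where (2) is proved for $d=2$.

\subsection{Hausdorff dimension.}\label{thm:dim}
For $G<W$ let $G_n$ be the permutation group that $G$ induces on $L(n)$. As in \cite{Gl}, we put
\[
\dim G=\liminf_{n\to\infty}\frac{\log|G_n|}{\log|W_n|}.
\]
This is the Hausdorff dimension of $\overline G$ for the invariant metric in which the stabilizer of $L(n)$ has diameter $1/|W_n|$; see \cite{BS}.

\begin{theorem}
Suppose that $H$ is abelian. Almost surely, $\dim\Delta>0$ for all non-cyclic subgroups $\Delta<\Gamma$.
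\end{theorem}
The case $H=\Z/p\Z$ is \cite[Theorem 1.4]{Gl}.

\subsection{Earlier work, and what is simplified.}
The generators of $\Delta$ are words in the $a_i$, so in general they are neither independent nor Haar distributed. We keep Glasner's plan for dealing with this. One looks for loops in $Y_n(\Delta)$ whose images in $X_n$ each cross, exactly once, an edge that the others avoid. Such loops act below their base point as independent Haar-random elements.

Finding the loops is the main work of \cite[\S4]{Gl}. There one marks a few distant edges of $X_n$ and deletes the edges of $Y_n(\Delta)$ that run over them. One then excludes tree components, passes to a second and deeper level, and shows by contradiction that some lift of the marked edges does not disconnect the graph. We also mark distant edges and count components, but we mark a positive proportion of the edges and allow the graph to fall apart. The pieces are so large that a spanning tree can rejoin them while spoiling at most half of the marks. This takes place on one level, and it produces a number of loops \emph{linear} in the size of the orbit.

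The proof in \cite{Gl} also imports four results. Three are due to Ab\'ert and Vir\'ag \cite{AV}: a nontrivial word fixes finitely many vertices, $\Gamma$ has boundedly many orbits on the levels, and three random elements of $W(\Z/p\Z)$ generate a group of dimension one. The fourth is a spectral bound for iterated $2$-lifts, extracted from the proofs of Bilu and Linial \cite{BL}. We reproduce the short proof of the first. Thanks to the linear count, the other three can be replaced by crude estimates for a large number of generators, which we prove directly. Our proofs use only textbook facts: basic properties of free groups, Burnside's lemma, and the extinction of critical branching processes.

Several ideas below are borrowed.
\begin{itemize}
\item Lemma \ref{lem:private} is from \cite[\S4.4]{Gl}, and for the loops of a spanning tree of $X_n$ it is in \cite[\S3]{AV}. The argument of \S\ref{sec:transfer} condenses \cite[\S\S5.2--5.5]{Gl}.
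\item Lemma \ref{lem:girth} and its proof are from \cite[Proposition 4.1]{AV}; see \cite{FR} for an extension. Lemma \ref{lem:level} is a variant of the branching argument in \cite[Proposition 3.10]{AV}.
\item Treating large sets by a union bound and small sets by projection, as in Section \ref{sec:expanders}, is the scheme of \cite[Lemma 3.4]{BL}. We finish with the usual proof of Cheeger's inequality \cite{Do,Al} in place of their discrepancy lemma.
\item The use of commutators to keep supports small, in Section \ref{sec:dimension}, is classical in the theory of permutation groups and branch groups.
\end{itemize}
A different route to expansion of subgroups is due to Ab\'ert \cite{Ab}. It applies to general measure preserving actions, but only to subgroups of large relative spectral radius.

\subsection{Arrangement of the paper.}
Each statement carries the number of its subsection. Section \ref{sec:background} contains notation and three short lemmas. Section \ref{sec:deduce} states the main technical theorem and an estimate for many generators, and deduces Theorems \ref{thm:exp} and \ref{thm:dim}. The technical theorem is proved in Section \ref{sec:proof}, and the estimate in Sections \ref{sec:expanders} and \ref{sec:dimension}.

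\section{Background and notation}\label{sec:background}

\subsection{Sections and labels.}
The vertices of $T$ are the finite words over $\{0,\dots,d-1\}$, and groups act on the right. The \emph{section} $\beta(g,v)$ of an automorphism $g$ at a vertex $v$ is the automorphism defined by $(vy)^g=v^g\,y^{\beta(g,v)}$. It satisfies the cocycle identity
\[
\beta(gh,v)=\beta(g,v)\,\beta(h,v^g).
\]
The \emph{label} $\lab(g,v)\in\Sym(d)$ is the action of $\beta(g,v)$ on the first level. The group $W$ consists of the automorphisms with all labels in $H$, and under Haar measure the labels are independent and uniform. In particular $|W_n|=|H|^{(d^n-1)/(d-1)}$. We write $G_v$ for the stabilizer of $v$ in a group $G$, and $G^{[n]}$ for the pointwise stabilizer of $L(n)$.

\subsection{Schreier graphs.}
The free group $F$ of rank $m$ acts on $T$ through $a_1,\dots,a_m$. The graph $X_n$ has an edge $(v,i)$ joining $v$ to $v^{a_i}$ for each $v\in L(n)$ and $i\le m$; loops and multiple edges are allowed. To condition on $X_n$ is to condition on the action of $F$ on $L(n)$.

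A word, reduced or not, traces a path in $X_n$ from any starting vertex. The \emph{girth} of $X_n$ is the least length of a nontrivial reduced word that fixes a vertex of $L(n)$. It is nondecreasing in $n$, and a reduced word shorter than the girth never visits a vertex twice.

Given a spanning tree of a connected graph and a base vertex, each edge outside the tree has a \emph{fundamental loop}: go through the tree to that edge, cross it, and return through the tree.

\subsection{Private edges.}\label{lem:private}
A family of paths has \emph{private edges} if to each path we can assign an edge that it crosses exactly once and that no other path of the family crosses, in either direction.

\begin{lemma}
Condition on $X_n$. Suppose that the paths traced by words $\alpha_k$ from vertices $v_k\in L(n)$ have private edges, where $\alpha_k$ and $v_k$ depend only on $X_n$. Then the sections $\beta(\alpha_k,v_k)$ are independent Haar-random elements of $W$.
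\end{lemma}
\begin{proof}
Attach the section $\beta(a_i,v)$ to the edge $(v,i)$. Given $X_n$, these elements are independent and Haar-random. By the cocycle identity, $\beta(\alpha_k,v_k)=b_k\,g_k^{\pm1}\,c_k$, where $g_k$ is attached to the $k$th private edge and $b_k,c_k$ involve none of the private edges. Condition on the elements attached to all other edges, and use the invariance of Haar measure.
\end{proof}

\subsection{Large girth.}\label{lem:girth}
\begin{lemma}[Ab\'ert--Vir\'ag]
Almost surely $\girth X_n\to\infty$.
\end{lemma}
\begin{proof}
The vertices fixed by a Haar-random element form a Galton--Watson tree. Its offspring distribution is the number of fixed points of a uniform element of $H$, which is not constant and has mean one by Burnside's lemma. So this tree is almost surely finite.

Condition on a graph $X_n$ of girth at least $R$. If a reduced word $w$ of length $R$ fixes $v\in L(n)$, it traces a simple cycle, so $\beta(w,v)$ is Haar-random by Lemma \ref{lem:private}. Hence $w$ almost surely fixes only finitely many vertices below $v$. There are finitely many such pairs $(w,v)$, so the girth almost surely exceeds $R$ on some later level. Now use induction, starting from $R=1$.
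\end{proof}

In particular $F$ almost surely acts faithfully, and we identify it with $\Gamma$.

\subsection{Cyclically reduced generators.}\label{lem:cyc}
\begin{lemma}
Every non-cyclic subgroup of $F$ has a conjugate that contains two non-commuting cyclically reduced words.
\end{lemma}
\begin{proof}
Take non-commuting elements $a,b$ of the subgroup. A nontrivial element is cyclically reduced exactly when its axis in the Cayley tree passes through $1$. After conjugation, $1$ is a point on the axis of $a$ nearest to the axis of $b$. If the axes meet, take $a$ and $b$. Otherwise $b$ is a reduced word $tb't^{-1}$, where the first letter of $t$ differs from the first letters of $a$ and $a^{-1}$. Then $ab=atb't^{-1}$ is cyclically reduced as written, and we take $a$ and $ab$.
\end{proof}

\section{The main technical theorem and its consequences}\label{sec:deduce}

\subsection{Resolving dependence at a linear rate.}\label{thm:tech}
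Fix non-commuting cyclically reduced words $u,w\in F$ of length at most $l$. Put $\Lambda=\langle u,w\rangle$ and $D=(2m)^{2l+1}$.

\begin{theorem}
Condition on a graph $X_n$ of girth greater than $2Dl$. Let $Z\subset L(n)$ be a $\Lambda$-orbit and let $v\in Z$. Then there are at least $|Z|/(2D)$ elements of $\Lambda_v$, depending only on $X_n$, whose sections at $v$ are independent Haar-random elements of $W$.
\end{theorem}

Since $u^k$ fixes $v$ for some $1\le k\le|Z|$, we also have
\begin{equation}\label{eq:orbit}
|Z|\ge \girth(X_n)/l .
\end{equation}

\subsection{Many independent generators.}\label{thm:many}
Call a finite tuple in $W$ \emph{good} if its Schreier graphs on the levels of $T$ form an expander family and, in case $H$ is abelian, it generates a group of positive dimension. A good tuple generates a group that is transitive on every level. Conjugation in $W$ preserves goodness.

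\begin{theorem}
There is a constant $C$, depending only on $d$, such that $K$ independent Haar-random elements of $W$ form a good tuple with probability at least $1-C/K$.
\end{theorem}

\subsection{A level of good vertices.}\label{lem:level}
Call a vertex $v$ \emph{good} if the sections at $v$ of some finitely many elements of $\Lambda_v$ form a good tuple. This is a Borel event. For $\alpha\in\Lambda_v$ and $g\in\Lambda$ we have
\[
\beta(g^{-1}\alpha g,v^g)=\beta(g,v)^{-1}\beta(\alpha,v)\beta(g,v),
\]
so goodness depends only on the $\Lambda$-orbit of $v$.

\begin{lemma}
Almost surely there is a level all of whose vertices are good.
\end{lemma}
\begin{proof}
Put $C'=2DC$ and $R=\max\{2Dl,4dC'l\}$. If $\girth X_n>R$, then Theorems \ref{thm:tech} and \ref{thm:many} and inequality \eqref{eq:orbit} give
\begin{equation}\label{eq:bad}
\Prob(Z\text{ is not good}\mid X_n)\le\frac{C'}{|Z|}\le\frac1{4d}
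\end{equation}
for every $\Lambda$-orbit $Z\subset L(n)$.

Let $\Phi_n=\sum_Z1/|Z|$, summed over these orbits. The children of the vertices of $Z$ form at most $d$ orbits, each of size at least $|Z|$, so they contribute at most $d/|Z|$ to $\Phi_{n+1}$. If $Z$ is good they form one orbit, and contribute $1/(d|Z|)$. Hence, when $\girth X_n>R$,
\[
\Ex(\Phi_{n+1}\mid X_n)\le\Big(\frac1d+\frac14\Big)\Phi_n\le\frac34\,\Phi_n .
\]
Let $\Omega_k$ be the event $\girth X_k>R$. For $n\ge k$ it is determined by $X_n$ and implies $\Omega_n$. By \eqref{eq:bad}, the probability that $\Omega_k$ occurs and some vertex of $L(n)$ is not good is at most
\[
C'\,\Ex(\Phi_n1_{\Omega_k})\le C'd^k(3/4)^{n-k},
\]
which tends to zero as $n\to\infty$. So the conclusion holds almost surely on each $\Omega_k$. By Lemma \ref{lem:girth}, the union of these events has probability one.
\end{proof}

\subsection{Bounded orbits and positive dimension.}
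There are countably many pairs $u,w$, so almost surely Lemma \ref{lem:level} holds for all of them. The rest of the deduction is deterministic.

Let $\Delta<\Gamma$ be non-cyclic. Conjugating $\Delta$ does not affect Theorems \ref{thm:exp} and \ref{thm:dim}, so by Lemma \ref{lem:cyc} we may assume that $\Delta$ contains one of the groups $\Lambda$. Thus there is a level $N$ and, for each $v\in L(N)$, a finite tuple $\Sigma_v$ in $\Delta_v$ whose sections at $v$ form a good tuple.

For $n\ge N$, call the set $P_v$ of descendants of $v\in L(N)$ in $L(n)$ a \emph{block}. Each block lies in one $\Delta$-orbit. So $\Delta$ has at most $d^N$ orbits on every level, which is Theorem \ref{thm:exp}(1).

If $H$ is abelian, let $G$ be generated by the sections of one tuple $\Sigma_v$. Then $|\Delta_n|\ge|G_{n-N}|$, while $\log|W_{n-N}|/\log|W_n|\to d^{-N}$. Therefore $\dim\Delta\ge d^{-N}\dim G>0$, which is Theorem \ref{thm:dim}.

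\subsection{Expansion.}\label{sec:transfer}
Now fix a finite generating set of $\Delta$. The finitely many components on levels $n<N$ have positive Cheeger constants. So let $Y$ be a component of $Y_n(\Delta)$ with $n\ge N$. It is a union of at most $d^N$ blocks of equal size. Let $A\subset Y$ and $b=|\partial A|$.

If $g\in\Delta$ has word length $r$, the triangle inequality shows that $1_A(y)\ne1_A(y^g)$ for at most $rb$ vertices $y\in Y$. Apply this to the finitely many members of the tuples $\Sigma_v$, whose Schreier graphs on the blocks form an expander family. We obtain a constant $c$, independent of $n$, $Y$ and $A$, such that
\[
\min\{|P\cap A|,\,|P\setminus A|\}\le cb\qquad\text{for every block }P\subset Y .
\]
Call $P$ \emph{light} if $|P\cap A|\le cb$, and \emph{heavy} otherwise.

If all blocks of $Y$ are of the same kind, then $\min\{|A|,|Y\setminus A|\}\le d^Ncb$. If not, then since $Y$ is connected, some generator or its inverse maps a light block $P$ onto a heavy one. All but at most $2cb$ of the corresponding $|P|$ edges lie in $\partial A$. So $|P|\le(2c+1)b$, and $|Y|\le d^N(2c+1)b$. In both cases $\min\{|A|,|Y\setminus A|\}\le d^N(2c+1)|\partial A|$. This proves Theorem \ref{thm:exp}(2).

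\section{Proof of the main technical theorem}\label{sec:proof}

Let $Y$ be the Schreier graph of $u,w$ on the orbit $Z$. Each edge $f$ of $Y$ traces a path $\iota(f)$ in $X_n$, spelling $u$ or $w$. By Lemma \ref{lem:private}, it suffices to find $|Z|/(2D)$ loops of $Y$ at $v$ whose images under $\iota$ have private edges.

\subsection{Marking edges.}
Choose a maximal subset $Z_0\subset Z$ whose points are at mutual distance greater than $2l$ in $X_n$. A ball of radius $2l$ has at most $D$ vertices, so $|Z_0|\ge|Z|/D$. For $z\in Z_0$, let $f_z$ be the $u$-edge of $Y$ leaving $z$, and \emph{mark} the first edge $e_z$ of $\iota(f_z)$. A reduced path of length at most $2l$ visits at most one point of $Z_0$, and it repeats no vertex. Therefore
\begin{equation}\label{eq:once}
\text{\emph{a reduced path of length $\le 2l$ crosses marked edges at most once in all.}}
\end{equation}

\subsection{Few components.}
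Let $Y'$ be obtained from $Y$ by deleting every edge $f$ for which $\iota(f)$ crosses a marked edge. The two $u$-edges at a vertex of $Y$ together trace the word $u^2$, which is reduced. By \eqref{eq:once}, at least one of them survives. The same holds for $w$. So all degrees in $Y'$ are at least two, and every component of $Y'$ contains a cycle.

Since $u$ and $w$ do not commute, they generate $\Lambda$ freely. A cycle of length $k$ in $Y$ thus gives a nontrivial element of $F$, of length at most $kl$, that fixes a vertex of $L(n)$. The girth assumption forces $k>2D$. Hence $Y'$ has at most $|Z|/(2D)$ components.

\subsection{The spanning tree.}
Take a spanning tree in each component of $Y'$, and join these into a spanning tree $\mathcal T$ of $Y$. This uses fewer than $|Z|/(2D)$ deleted edges, and by \eqref{eq:once} each of them runs over just one marked edge. So at least
\[
\frac{|Z|}{D}-\frac{|Z|}{2D}=\frac{|Z|}{2D}
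\]
marked edges $e_z$ are crossed by no path $\iota(f)$ with $f\in\mathcal T$.

For each such $z$, the edge $f_z$ lies outside $\mathcal T$; take its fundamental loop at $v$. By \eqref{eq:once}, the path $\iota(f_z)$ crosses $e_z$ once and crosses no other marked edge. So the edges $e_z$ are private edges for the images of these loops. All choices were made in the finite graph $X_n$, and Theorem \ref{thm:tech} is proved. \qed

\begin{remark}
The technical theorem \cite[Theorem 3.1]{Gl} asks for $K$ such elements in an arbitrary non-cyclic $\Delta<F$, for each orbit on a random level $N$. It follows at once. By Lemma \ref{lem:cyc}, $\Delta$ contains some $t\Lambda t^{-1}$. Let $N$ be the first level of girth greater than $2Dl(K+|t|)$; the event $N=n$ depends only on $X_n$. For any $v\in L(N)$, the proof and \eqref{eq:orbit} give $K+|t|$ loops $\alpha$ at $v^t$ with private edges. Discard those whose private edge lies on the path of $t$ from $v$. At least $K$ remain, and the words $t\alpha t^{-1}\in\Delta_v$ still have private edges.
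\end{remark}

\section{Expanders}\label{sec:expanders}

It remains to prove Theorem \ref{thm:many}. From now on $m=K$, so that $X_n$ and $\Gamma$ refer to $K$ independent Haar-random elements. We may assume that $K$ is large, and implied constants depend only on $d$. In this section we show that, with probability $1-O(1/K)$, we have $h(X_n)\ge1/(8K)$ for all $n$.

Let $p:L(n)\to L(n-1)$ be the parent map. For $S\subset L(n)$ and $x\in L(n-1)$, put $S_x=\{j: xj\in S\}$. Call $S$ \emph{thin} if it contains no entire fibre of $p$, and \emph{tight} if $|\partial S|<|S|$.

\subsection{Large sets.}\label{lem:large}
\begin{lemma}
With probability $1-O(1/K)$, there is no $n\ge1$ and no thin tight set $S\subset L(n)$ for which $p(S)$ is connected in $X_{n-1}$ and has at least $n$ vertices.
\end{lemma}
\begin{proof}
Condition on $X_{n-1}$, and fix a thin set $S$ with $|p(S)|=b$. For $x\in p(S)$, the set $S_x$ is nonempty and proper, so it is not $H$-invariant. The uniform label $\lab(a_i,x)$ therefore maps $S_x$ onto $S_{x^{a_i}}$ with probability at most $1/2$. When it does not, some lift of the edge $(x,i)$ lies in $\partial S$. These $Kb$ trials are independent, so $\Ex\,2^{-|\partial S|}\le(3/4)^{Kb}$. Since $|S|\le db$, Markov's inequality shows that $S$ is tight with probability at most $2^{db}(3/4)^{Kb}$.

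A connected set of $b$ vertices is the range of a walk of length less than $2b$. So for $b\ge n$ there are at most $d^{n-1}(2K)^{2b}\le(4dK^2)^b$ such sets in $X_{n-1}$. Each is the projection of at most $2^{db}$ sets $S$. With $q=4^{d+1}dK^2(3/4)^K$, the total probability of failure is at most
\[
\sum_{n\ge1}\sum_{b\ge n}q^b=\frac{q}{(1-q)^2}=O(1/K).\qedhere
\]
\end{proof}

For the rest of the section, assume the conclusion of this lemma.

\subsection{Small sets.}\label{lem:small}
\begin{lemma}
Every tight set $S\subset L(n)$ has more than $n$ vertices and, if $n\ge1$, is not thin.
\end{lemma}
\begin{proof}
A tight set is nonempty, which settles $n=0$. Let $n\ge1$. Some connected component of $S$ is tight, so we may assume that $S$, and hence $p(S)$, is connected. Put $B_j=\{x:|S_x|\ge j\}\subset p(S)$ for $1\le j\le d$. Summing over the edges $xy$ of $X_{n-1}$,
\[
\sum_j|\partial B_j|=\sum_{xy}\big||S_x|-|S_y|\big|\le|\partial S|<|S|=\sum_j|B_j| .
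\]
So some $B_j$ is tight, and $|p(S)|\ge n$ by induction. By Lemma \ref{lem:large}, $S$ is not thin. Consequently $|S|>|p(S)|\ge n$.
\end{proof}

\subsection{From thin sets to all sets.}
For a real function $f$ on $L(n)$, put
\[
\En(f)=\sum_{xy}(f(x)-f(y))^2=\sum_i\|f-f\circ a_i\|^2,
\]
where the first sum is over the edges of $X_n$. We claim that
\begin{equation}\label{eq:poincare}
\|f\|^2\le4K\,\En(f)
\end{equation}
whenever $f$ has sum zero. This is trivial for $n=0$, so let $n\ge1$.

First, \eqref{eq:poincare} holds for every $f\ge0$ with thin support. Indeed, the sets $S=\{f^2>t\}$ with $t\ge0$ are thin, so $|S|\le|\partial S|$ by Lemma \ref{lem:small}. Integrating over $t$ and applying Cauchy--Schwarz,
\[
\|f\|^2\le\sum_{xy}|f(x)^2-f(y)^2|\le\En(f)^{1/2}\,\big(4K\|f\|^2\big)^{1/2}.
\]

Next suppose that $f$ has sum zero on each fibre of $p$. Its positive and negative parts have thin supports, and $\En(f)\ge\En(f^+)+\En(f^-)$. So \eqref{eq:poincare} holds for $f$.

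Finally, any $f$ of sum zero can be written as $f'\circ p+f''$, where $f'$ has sum zero on $L(n-1)$ and $f''$ has sum zero on each fibre. These two kinds of functions form orthogonal $\Gamma$-invariant subspaces, so both sides of \eqref{eq:poincare} are additive over this decomposition. Composing with $p$ multiplies both sides by $d$. The claim follows by induction on $n$.

Taking $f=1_A-|A|/d^n$ gives
\[
\tfrac12\min\{|A|,|L(n)\setminus A|\}\le\|f\|^2\le4K|\partial A|,
\]
that is, $h(X_n)\ge1/(8K)$.

\section{Hausdorff dimension}\label{sec:dimension}

Let $H$ be abelian. Being transitive, it has order $d$ and its nontrivial elements have no fixed points. We complete the proof of Theorem \ref{thm:many} by showing that $\dim\Gamma\ge d^{-3}$ with probability $1-O(1/K)$.

Fix a ray $v_0,v_1,\dots$ in $T$, with $v_n\in L(n)$. For $n\ge2$, let $Q_n$ be the set of the $d^2$ grandchildren of $v_{n-2}$. A \emph{probe} on level $n$ is an element of $\Gamma^{[n]}$ whose label is nontrivial at $v_n$ and trivial on the rest of $Q_n$. Its labels outside $Q_n$ are unrestricted.

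\subsection{Finding probes.}\label{lem:probe}
\begin{lemma}
With probability $1-O(1/K)$, every $X_n$ is connected and there is a probe on every level $n\ge2$.
\end{lemma}
\begin{proof}
Connectedness was proved in Section \ref{sec:expanders}. Condition on a connected $X_n$, with $n\ge 2$. A spanning tree of $X_{n-2}$ gives $(K-1)d^{n-2}+1$ fundamental loops at $v_{n-2}$, and the edges outside the tree are private edges for them.

Go through these words in turn, and set a word aside if its image in $W_n$ is not in the subgroup generated by the words already set aside. Each time this happens the subgroup at least doubles, so at most $\log_2|W_n|\le d^{n+1}$ words are set aside. Multiply each remaining word by a product of the words set aside, chosen so that the result acts trivially on $L(n)$. We obtain at least $(K-1-d^3)d^{n-2}$ words $f_j\in\Gamma^{[n]}$. Their loops at $v_{n-2}$ still have the original private edges $e_j$.

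Lift each of these loops to $X_n$, starting from each vertex of $Q_n$. By uniqueness of path lifting, the $d^2$ lifts of the $j$th loop cross distinct lifts of $e_j$. So the family of all the lifted paths has private edges. By Lemma \ref{lem:private}, the labels $\lab(f_j,y)$ with $y\in Q_n$ are independent and uniform. Hence the $f_j$ are probes independently, each with probability at least $d^{-d^2}$. The probability that, for some $n$, the graph $X_n$ is connected but level $n$ has no probe is therefore at most
\[
\sum_{n\ge2}\big(1-d^{-d^2}\big)^{(K-1-d^3)d^{n-2}}=O(1/K).\qedhere
\]
\end{proof}

\subsection{Elements of small support.}
Assume the conclusion of Lemma \ref{lem:probe}. For each $n\ge2$ we construct $h_n\in\Gamma^{[n]}$ whose labels on $L(n)$ are nontrivial at $v_n$ and trivial outside the children of $v_{n-1}$. Since $Q_2=L(2)$, any probe on level $2$ serves as $h_2$.

Suppose that $h=h_n$ is given. On $L(n+1)$ it moves only vertices of $Q_{n+1}$, and it moves $v_{n+1}$ to a sibling. Let $f$ be a probe on level $n+1$, and put $h_{n+1}=hfh^{-1}f^{-1}\in\Gamma^{[n+1]}$. By the cocycle identity and the commutativity of $H$,
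\[
\lab(h_{n+1},y)=\lab(f,y^h)\,\lab(f,y)^{-1}\qquad\text{for }y\in L(n+1).
\]
Outside $Q_{n+1}$ this is trivial, because $y^h=y$. Inside $Q_{n+1}$ it is nontrivial exactly when $y=v_{n+1}$ or $y^h=v_{n+1}$. Both of these vertices are children of $v_n$, as required.

Thus $h_n$ acts nontrivially on $L(n+1)$, where it moves only descendants of $v_{n-1}$. Since $\Gamma$ is transitive on $L(n-1)$, there are $d^{n-1}$ conjugates of $h_n$ with disjoint supports in $L(n+1)$. So $\log_2|\Gamma_{n+1}|\ge d^{n-1}$, while $\log_2|W_{n+1}|\le d^{n+2}$. Therefore $\dim\Gamma\ge d^{-3}$. This completes the proof of Theorem \ref{thm:many}, and with it the proofs of Theorems \ref{thm:exp} and \ref{thm:dim}. \qed

\end{document}
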